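\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{Def}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathcal L}
\newcommand{\m}{\mathcal M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pf}{\noindent{\bf Proof~}}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}
\title{Subgroups of stability groups\\ and of their Hirsch-Plotkin radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\s$ be a series of subspaces in a vector space $V$ over a field $\F$. The automorphisms of $V$ acting trivially on all the factors of $\s$ form the \emph{stability group} $S(\s)$. In finite dimension this is a group of unitriangular matrices, so it is nilpotent and each of its elements $g$ is \emph{unipotent}, meaning that $g-1$ is nilpotent. Both properties may be lost when the series is infinite. They survive, in local form, in the Hirsch-Plotkin radical $H(\s)$, the largest locally nilpotent normal subgroup of $S(\s)$: Casolo and Puglisi proved in \cite{CP} that its elements are always unipotent. This paper is concerned with the abstract groups that occur inside $S(\s)$ and inside $H(\s)$.

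For $S(\s)$ the answer is a familiar class. Call a group \emph{locally $\F$-indicable} if each of its non-trivial finitely generated subgroups has a non-zero homomorphism into the additive group of $\F$. In characteristic $0$ this is ordinary local indicability. From a theorem of Howie and Schneebeli \cite{HS} we deduce the following.

\bigskip

{\bf Theorem A} \emph{A group can be embedded in the stability group of a series in an $\F$-vector space if and only if it is locally $\F$-indicable.}

\bigskip

The radical is harder to handle. It was shown in \cite{CP} that, in countable dimension, $H(\s)$ consists of the elements stabilizing a finite subseries of $\s$, and is therefore a Fitting group (the normal closure of each element is nilpotent). Traustason \cite{T} proved that these elements always form the Fitting subgroup of $S(\s)$, and found a space of dimension $2^{\aleph_0}$ where $H(\s)$ is larger. Our main result determines the subgroups of $H(\s)$ with no restriction on dimension. It turns out that finite subseries must be replaced by \emph{descending} ones, of arbitrary ordinal length, and that nothing more is required.

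\bigskip

{\bf Theorem B} \emph{For a group $G$ and a field $\F$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ can be embedded in $H(\m)$, for a series $\m$ in a vector space over some extension field of $\F$.
\item[(ii)] $G$ is locally nilpotent, and it acts faithfully and unipotently on an $\F$-vector space with a series $\s$, in such a way that every element of $G$ stabilizes a descending subseries of $\s$.
\end{itemize}
When $G$ is countable, the field in (i) can be taken to be $\F$.}

\bigskip

In positive characteristic this leads to a purely group-theoretical criterion. A group is \emph{$p$-hypoabelian} if it has a descending normal series whose factors are elementary abelian $p$-groups.

\bigskip

{\bf Theorem C} \emph{Let $G$ be a locally finite $p$-group which is the union of a sequence $1=N_0\leq N_1\leq N_2\leq\cdots$ of normal subgroups with $p$-hypoabelian factors. Then $G$ can be embedded in the Hirsch-Plotkin radical of a stability group in characteristic $p$. Conversely, if a subgroup $G$ of such a radical is the normal closure in $G$ of a countable set, then $G$ has this form.}

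\bigskip

Thus every locally finite $p$-group which is residually finite occurs. In particular $H(\s)$ need not be a Fitting group, nor even a Baer group. On the other hand the locally dihedral $2$-group never occurs. The method also produces a stability group which is an Engel group without being locally nilpotent.

Casolo and Puglisi asked whether every Fitting group which is torsion-free or a $p$-group can be embedded in some $H(\s)$. They obtained such an embedding when the group is the normal closure of a countable subset \cite[Theorem B]{CP}. In the last section we show that the answer to their question is negative.

\bigskip

{\bf Theorem D} \emph{There is a torsion-free Fitting group, and for every prime $p$ there is a Fitting $p$-group, of cardinality $2^{\aleph_0}$, which cannot be embedded in $H(\s)$ for any series $\s$ in any vector space over any field.}

\bigskip

We do not know whether an example of cardinality $\aleph_1$ exists without assuming the continuum hypothesis, and we have no analogue of Theorem C in characteristic $0$.

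The study of stability groups of general series goes back to Hall and Hartley \cite{HH}, whose work shows that a subgroup of $S(\s)$ has a series with abelian factors. Engel elements and central series of $S(\s)$ have been investigated by Wehrfritz \cite{W1,W2,W3}. The proof of Theorem B uses the technique of eliminating unwanted endomorphisms by adjoining limits one at a time. This comes from the realization theorems for endomorphism rings of abelian groups (see Corner \cite{Co} and the book \cite{GT}); here it has to be carried out for all the limit terms of a series at once.

\section{Notation and definitions}

Groups and algebras act on the right, unless the contrary is stated. Our series are those of \cite{CP}.

\begin{Def}
A \emph{series} in $V$ is a chain $\s$ of subspaces which contains $0$ and $V$ and is closed under unions and intersections of non-empty subfamilies. A \emph{jump} is a pair $B<T$ of consecutive members of $\s$; we call $T$ its \emph{top} and $T/B$ a \emph{factor} of $\s$. The series is \emph{descending} if it is well ordered by reverse inclusion.
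\end{Def}

A descending series will be written $V=V_0>V_1>\dots>V_\rho=0$. At a limit ordinal the term is the intersection of the preceding ones.

The \emph{level} $|v|$ of a vector $v$ is the smallest member of $\s$ containing $v$. If $v\neq0$ it is the top of a jump, whose other term is $\{w\mid |w|<|v|\}$. We have $|v+w|\leq\max(|v|,|w|)$, and non-zero vectors of distinct levels are linearly independent. Hence, if $\mu\geq\dim V$ is an infinite cardinal, $\s$ has at most $\mu$ jumps and at most $2^\mu$ members. In this notation
$$S(\s)=\{g\in\GL(V)\mid |v(g-1)|<|v|\ \textrm{ for all } v\neq0\}.$$
The elements of $S(\s)$ are said to \emph{stabilize} $\s$, and they leave every member of $\s$ invariant. If $\s'\subseteq\s$ is a subseries, then $S(\s')$ is a normal subgroup of $S(\s)$.

\begin{Def}
We denote by $D(\s)$ the set of automorphisms which stabilize some descending subseries of $\s$.
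\end{Def}

The union of two descending subseries is a descending subseries, so $D(\s)$ is a normal subgroup of $S(\s)$.

\begin{lemma}\label{drop}
An element $g\in S(\s)$ belongs to $D(\s)$ if and only if, for every non-zero $W\in\s$, there is $W'\in\s$ with $W(g-1)\leq W'<W$.
\end{lemma}

\pf Suppose that $g$ stabilizes the descending subseries $(V_\alpha)$. The first ordinal $\beta$ with $W\not\leq V_\beta$ is a successor $\alpha+1$, and $W(g-1)\leq V_\alpha(g-1)\leq V_{\alpha+1}<W$. Conversely, start from $V_0=V$, take for $V_{\alpha+1}$ the member provided by the hypothesis for $W=V_\alpha$, and take intersections at limit ordinals. The process ends at $0$.\qed

We also record two standard facts.

\begin{lemma}\label{algebra}
If $G\leq\GL(V)$ is locally nilpotent and unipotent, then the algebra spanned by the elements $g-1$, $g\in G$, is locally nilpotent.
\end{lemma}

\pf We may assume $G$ finitely generated, hence a product of finitely many cyclic subgroups. Each of these spans a finite-dimensional subalgebra of $\mathrm{End}(V)$, so the algebra $R$ spanned by $G$ has finite dimension. Now apply Kolchin's theorem to the action of $G$ on $R$ by right multiplication.\qed

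\begin{lemma}\label{kernels}
Let $N\leq\GL(V)$ stabilize the descending series $(V_\alpha)$, and let $C_\alpha$ be the kernel of the action of $N$ on $V/V_\alpha$. Then $(C_\alpha)$ is a descending normal series of $N$, possibly with repetitions, and $x\mapsto x-1$ induces an embedding of $C_\alpha/C_{\alpha+1}$ in the additive group $\Hom(V,V_\alpha/V_{\alpha+1})$. This embedding commutes with conjugation by any automorphism which normalizes $N$ and all the $V_\alpha$.
\end{lemma}

\pf For $x,y\in C_\alpha$ we have $xy-1=(x-1)+(y-1)+(x-1)(y-1)$, and the last summand maps $V$ into $V_{\alpha+1}$. So the map is a homomorphism, with kernel $C_{\alpha+1}$. The other assertions follow from the definitions.\qed

\section{Subgroups of a stability group}

This section contains the proof of Theorem A. The following lemma is essentially due to Howie and Schneebeli \cite{HS}. We include a version of the usual tower argument, since we need the statement over an arbitrary field.

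\begin{lemma}\label{tower}
Let $G$ be locally $\F$-indicable and let $\theta:E\to E'$ be a homomorphism of free left $\F G$-modules. If the induced map $\F\otimes_{\F G}E\to\F\otimes_{\F G}E'$ is injective, then $\theta$ is injective.
\end{lemma}

\pf Fix disjoint $\F$-bases of $E$ and $E'$ which are permuted freely by $G$. For $H\leq G$ put $E_H=\F\otimes_{\F H}E$; this space has a basis consisting of the $H$-orbits. Define $E'_H$ and $\theta_H:E_H\to E'_H$ accordingly.

Suppose that $\theta(y)=0$ with $y\neq0$. Let $S$ be the support of $y$, and let $\Sigma$ be the union of $S$ and of the supports of the $\theta(s)$, $s\in S$. Call $H$ \emph{good} if $\theta_H$ is injective on the span of the image of $S$. This depends only on the partition of the finite set $\Sigma$ induced by the $H$-orbits. The group $G$ is good and the trivial group is not.

Choose a good $H$ for which this partition has as many classes as possible. We may replace $H$ by the subgroup generated by the finitely many $h\in H$ with $h\Sigma\cap\Sigma\neq\emptyset$. Then $H$ is finitely generated and non-trivial. So it has a normal subgroup $K$ such that $C=H/K=\langle t\rangle$ is infinite cyclic if $\F$ has characteristic $0$, and has order $p$ if $\F$ has characteristic $p$.

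Let $E_0$ be the $\F C$-submodule of $E_K$ generated by the image of $S$. Both $E_0$ and $E'_K$ are free $\F C$-modules and, since $H$ is good, $\theta_K$ induces an injective map $E_0/(t-1)E_0\to E'_K/(t-1)E'_K$. The ideals $(t-1)^j\F C$ have intersection $0$, and their non-zero successive quotients have dimension one. So $\theta_K$ is injective on each quotient $(t-1)^jE_0/(t-1)^{j+1}E_0$, and hence on $E_0$. Thus $K$ is good. However one of the chosen generators $h$ of $H$ lies outside $K$. If $x$ and $hx$ belong to $\Sigma$, they lie in different $K$-orbits, because the action is free. This contradicts the choice of $H$.\qed

We can now prove Theorem A.

\bigskip

\pf Let $H=\langle h_1,\dots,h_k\rangle$ be a non-trivial subgroup of $S(\s)$, and pick a vector $v$ not fixed by $H$. Let $B<T$ be the jump whose top is the largest of the levels $|v(h_i-1)|$. The identity $v(xy-1)=v(x-1)y+v(y-1)$ shows that $v(x-1)\in T$ for all $x\in H$, and that $x\mapsto v(x-1)+B$ is a non-zero homomorphism from $H$ to $T/B$. Composing it with a suitable linear form we see that $S(\s)$ is locally $\F$-indicable.

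Conversely let $G$ be locally $\F$-indicable, let $V=\F G$ be its right regular module, and let $I$ be the augmentation ideal. We claim that $E\not\leq EI$ for every non-zero subspace $E\leq V$ of finite dimension. Otherwise a basis $y=(y_1,\dots,y_k)$ of $E$ would satisfy $y=yA$ for a square matrix $A$ with entries in $I$. This contradicts Lemma \ref{tower}, applied to the endomorphism $x\mapsto x(1-A)$ of the left module $(\F G)^k$.

For such an $E$ set $E_0=E$ and $E_{i+1}=E_i\cap E_iI$. By the claim this chain reaches $0$. For $v\in E$ let $d_E(v)$ be the largest $i$ with $v\in E_i$, where $d_E(0)=\infty$. If $v\in E_i$ and $v(g-1)\in E$, then $v(g-1)\in E_j$ for all $j\leq i+1$, by induction on $j$. So $d_E(v(g-1))>d_E(v)$ whenever $v\neq0$ and both sides are defined.

Take an ultrafilter on the set of non-zero finite-dimensional subspaces which contains $\{E\mid v\in E\}$ for each $v\in V$. Write $v\preccurlyeq w$ if $d_E(v)\geq d_E(w)$ for almost all $E$. This is a total preorder on $V$. Its non-empty initial segments are subspaces, and they form a series $\s$ in which $|v|=\{w\mid w\preccurlyeq v\}$. By the previous paragraph $|v(g-1)|<|v|$ for all $v\neq0$ and $g\in G$. Hence the regular representation embeds $G$ in $S(\s)$.\qed

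For example, a $p$-group can be embedded in a stability group in characteristic $p$ exactly when each of its non-trivial finitely generated subgroups has a non-trivial finite quotient.

\section{Subgroups of the Hirsch-Plotkin radical}

In this section we prove Theorems B and C. We use one result of Casolo and Puglisi \cite[Theorem 3.4]{CP}: \emph{for every series $\s$ in a vector space over a field, all the elements of $H(\s)$ are unipotent.} Our first step extends to arbitrary series their treatment of well ordered ones \cite[Theorem 3.9]{CP}.

\begin{prop}\label{necessary}
For every series $\s$ we have $H(\s)\leq D(\s)$.
\end{prop}

\pf Let $g\in H(\s)$ and $a=g-1$. If $g\notin D(\s)$, Lemma \ref{drop} gives a non-zero $W\in\s$ such that $Wa$ lies in no smaller member of $\s$. Then $W$ is not the top of a jump, so $|v|<W$ for all $v\in W$. We can therefore choose $v_0,v_1,\dots$ in $W$ with
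$$0<|v_0a|<|v_0|<|v_1a|<|v_1|<\cdots .$$
Let $C$ be a complement in $V$ to $\bigcup_i|v_i|$, and put $B_i=\{v\mid |v|<|v_ia|\}$. The vectors $v_j$ and $v_ja$ lie in $B_i$ when $j<i$, and those with $j\geq i$ are linearly independent modulo $B_i+C$. So there is a linear form $f_i$ vanishing on $B_i+C$, with $f_i(v_j)=0$ and $f_i(v_ja)=\delta_{ij}$ for all $j$. Define
$$vb=\sum_{i\geq1}f_i(v)\,v_{i-1}.$$
The sum is finite, because $V$ is the union of the spaces $B_i+C$. If $f_i(v)\neq0$ then $|v|\geq|v_ia|>|v_{i-1}|$, so $|vb|<|v|$ for $v\neq0$. Since $b^2=0$, the map $h=1+b$ belongs to $S(\s)$. For $i\geq1$ we have
$$v_i(g^h-g)=v_i(1-b)a(1+b)-v_ia=v_{i-1},$$
so $g^h-g$ is not nilpotent. This contradicts Lemma \ref{algebra}, applied to $H(\s)$.\qed

To go in the other direction, we enlarge the space until the stability group has very few elements near each limit term of the series. We first fix the setting.

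Let $\mu$ be an infinite cardinal such that
\begin{equation}\label{cardinal}
|\F|^{\mu}=|\F|^{\aleph_0},
\end{equation}
and call this cardinal $\kappa$. Then $\kappa^\mu=\kappa$, so $\kappa\geq2^\mu$ and the cofinality of $\kappa$ exceeds $\mu$. By the Erd\H os-Kaplansky theorem, the space $\F^\omega$ has dimension $\kappa$. Let $R$ be an $\F$-algebra with $1$ and $V$ a non-zero $R$-module, both of dimension at most $\mu$. Let $\s$ be a series in $V$ consisting of submodules.

\begin{Def}
A \emph{filtered module} is an $R$-module $M$ with a family of subspaces $(M_W)_{W\in\s}$, such that $M_0=0$, $M_V=M$ and
\begin{equation}\label{shape}
Wr\leq W'\ \Longrightarrow\ M_Wr\leq M_{W'}\qquad(W,W'\in\s,\ r\in R).
\end{equation}
It is \emph{normed} if, for each $m\in M$, there is a smallest $W\in\s$ with $m\in M_W$. This $W$ is then denoted by $\|m\|$.
\end{Def}

By (\ref{shape}), the $M_W$ are submodules and they increase with $W$.

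\begin{thm}\label{rigid}
There is a normed module $M$, containing $V$ as a submodule and with $V\cap M_W=W$ for all $W\in\s$, which has the following property. Let $\psi$ be an $\F$-linear endomorphism of $M$ leaving every $M_W$ invariant, and let $U_0>U_1>\cdots$ be a sequence in $\s$ with intersection $U$. Then
$$M_{U_n}(\psi-r)\leq M_U$$
for some $n\in\omega$ and some $r\in R$.
\end{thm}

The module $M$ will be constructed inside a larger module $\Omega$. Put $P=V^{\omega\times\mu}$ and $P_W=W^{\omega\times\mu}$. Let $\Omega$ be the module of all sequences in $P$, modulo those which are eventually zero, and let $\Omega_W$ be the image of the sequences in $P_W$. This is a filtered module of cardinality at most $\kappa$. We identify $V$ with the constant functions in $P$, and $P$ with the classes of the constant sequences in $\Omega$.

The module $\Omega$ has limits, in the following sense.
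\begin{itemize}
\item[(L)] If $W_0\geq W_1\geq\cdots$ are in $\s$ and the elements $s_n\in\Omega$ satisfy $s_{n+1}-s_n\in\Omega_{W_n}$, then there is $x\in\Omega$ with $x-s_n\in\Omega_{W_n}$ for all $n$.
\end{itemize}
Indeed, represent $s_{n+1}-s_n$ by a sequence $d_n$ in $P_{W_n}$, and add to $s_0$ the class of the sequence $k\mapsto\sum_{n\leq k}d_n(k)$.

If $W\neq V$ is the intersection of the members of $\s$ which properly contain it, set $\Omega_W^+=\bigcap_{W'>W}\Omega_{W'}$. In all other cases set $\Omega^+_W=\Omega_W$. These submodules increase with $W$, and
$$P\cap\Omega_W^+=P_W.$$
A submodule $M\leq\Omega$ is filtered by $M_W=M\cap\Omega_W$. It is normed if and only if $M\cap\Omega_W^+\leq\Omega_W$ for all $W$, as one sees by considering the intersection of the members $W'$ such that $\Omega_{W'}$ contains a given element. In particular all the submodules of $P$ are normed.

For each top $T$ of a jump, choose a family $(u_{T,j})_{j<\mu}$ spanning $T$. For $i\in\omega$ let $e_{i,T}\in P$ take the value $u_{T,j}$ at $(i,j)$, and the value $0$ at $(i',j)$ when $i'\neq i$. Let $M^0$ be the submodule generated by $V$ and all the $e_{i,T}$. It is normed, and has dimension at most $\mu$.

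Let $\mathcal U$ be the set of intersections of infinite strictly decreasing sequences in $\s$. For each $U\in\mathcal U$ we fix one such sequence $(U_n)_{n\in\omega}$. Replacing $U_n$ by the level of a vector in $U_n\setminus U_{n+1}$, we may assume that all its terms are tops of jumps. Every member $W>U$ contains some $U_n$. Hence $\Omega_U^+=\bigcap_n\Omega_{U_n}$, and it is enough to prove Theorem \ref{rigid} for the fixed sequences.

In the next three lemmas $U\in\mathcal U$ is given. For a subspace $D\leq\Omega$ put $\overline D=\bigcap_n(D+\Omega_{U_n})$. If $M$ is a submodule, (\ref{shape}) gives
\begin{equation}\label{absorb}
x\in\overline M,\quad U_nr\leq W\quad\Longrightarrow\quad xr\in M+\Omega_W.
\end{equation}
We say that $x\in\Omega$ is \emph{generic} over a subspace $Y$ if, for all $r\in R$ and all $W\in\s$,
$$xr\in Y+\Omega_W^+\quad\Longrightarrow\quad U_nr\leq W\ \textrm{ for some } n.$$
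Notice that, if $x$ is generic over $Y+x_0R$, then $x_0+x$ is generic over $Y$.

\begin{lemma}\label{generic}
If $\dim Y<\kappa$, then $\overline{M^0}$ contains an element which is generic over $Y$.
\end{lemma}

\pf For $c=(c_i)\in\F^\omega$, let $x_c\in P$ take the value $c_iu_{U_i,j}$ at $(i,j)$. Then $x_c-\sum_{i<n}c_ie_{i,U_i}\in P_{U_n}$, so $x_c\in\overline{M^0}$.

Suppose that no $x_c$ is generic. For each $c$ in a basis of $\F^\omega$ choose $r_c\in R$, $W_c\in\s$ and $y_c\in Y$ such that $x_cr_c-y_c\in\Omega^+_{W_c}$, while $U_nr_c\not\leq W_c$ for all $n$. As $\dim Y<\kappa$, there is a relation $\sum_{c\in E}\lambda_cy_c=0$, where $E$ is a finite non-empty subset of the basis and all $\lambda_c\neq0$. Let $W$ be the largest of the $W_c$, $c\in E$. Then $\sum_{c\in E}\lambda_cx_cr_c$ lies in $P\cap\Omega_W^+=P_W$, which means that
$$U_i\Big(\sum_{c\in E}c_i\lambda_cr_c\Big)\leq W\qquad\textrm{for all } i.$$
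Choose $n$ so that the vectors $(c_0,\dots,c_n)$, $c\in E$, are linearly independent. The subspace $\{r\in R\mid U_nr\leq W\}$ contains $\sum_{c\in E}c_i\lambda_cr_c$ for every $i\leq n$, and so it contains each $r_c$ with $c\in E$. This is a contradiction when $W_c=W$.\qed

\begin{lemma}\label{adjoin}
Let $M\leq\Omega$ be a normed submodule, $Y\geq M$ a subspace, and $x\in\overline M$ generic over $Y$. Then $M'=M+xR$ is normed. Moreover, if $y\in Y$, $W\in\s$ and $y\notin M+\Omega_W^+$, then $y\notin M'+\Omega_W^+$.
\end{lemma}

\pf Genericity and (\ref{absorb}) give $M'\cap(Y+\Omega_W^+)\leq M+\Omega_W$ for all $W$. The second assertion follows at once. For the first,
$$M'\cap\Omega_W^+\leq(M+\Omega_W)\cap\Omega_W^+=(M\cap\Omega_W^+)+\Omega_W=\Omega_W.$$
\qed

We now describe the maps to be eliminated. A triple $(U,D,\phi)$ is an \emph{obstruction} if $U\in\mathcal U$, $D$ is a subspace of $\Omega$ of dimension at most $\mu$ containing $M^0$, and $\phi:D\to\Omega$ is a linear map such that, for all $n\in\omega$ and $r\in R$,
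$$(D\cap\Omega_{U_n})\phi\leq\Omega_{U_n}\qquad\textrm{and}\qquad(D\cap\Omega_{U_n})(\phi-r)\not\leq\Omega_U^+.$$
Given an obstruction and $x\in\overline D$, choose $s_n\in D$ with $x-s_n\in\Omega_{U_n}$. By (L) there is $y\in\Omega$ with $y-s_n\phi\in\Omega_{U_n}$ for all $n$. The coset $y+\Omega_U^+$ does not depend on the choices made, and we obtain a linear map
$$\overline\phi:\overline D\longrightarrow\Omega/\Omega_U^+.$$

\begin{lemma}\label{kill}
Let $(U,D,\phi)$ be an obstruction and let $D\leq M\leq Y\leq\Omega$, where $M$ is a submodule and $Y$ is a subspace of dimension less than $\kappa$. Then there is $x\in\overline D$, generic over $Y$, such that
$$x\overline\phi\notin(M+xR+\Omega_U^+)/\Omega_U^+.$$
\end{lemma}

\pf Put $Z=\Omega_U^+$ and write $\equiv$ for congruence modulo the submodule $M+Z$. If the lemma fails, then
\begin{itemize}
\item[$(*)$] for every $x\in\overline D$ generic over $Y$ there is $r\in R$ with $x\overline\phi\equiv xr$.
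\end{itemize}
By Lemma \ref{generic} we can choose $x_1\in\overline D$ generic over $Y$, say with $x_1\overline\phi\equiv x_1r$. The triple $(U,D,\phi-r)$ is again an obstruction satisfying $(*)$, so we may assume that $x_1\overline\phi\equiv0$.

We show that $x_0\overline\phi\equiv0$ for every $x_0\in\overline D$. Let $J$ be the subspace of those $r\in R$ such that $U_nr\leq U$ for some $n$. By (\ref{absorb}) we have $xr\equiv0$ for $x\in\overline D$ and $r\in J$. Let $y_0\in\Omega$ represent $x_0\overline\phi$, and choose $x_2\in\overline D$ generic over
$$Y'=Y+x_0R+x_1R+\F y_0.$$
The elements $x_2$, $x_1+x_2$ and $x_0+x_2$ are generic over $Y$. So $(*)$ gives $r_0,r_1,r_2\in R$ with
$$x_2\overline\phi\equiv x_2r_2,\qquad x_2\overline\phi\equiv(x_1+x_2)r_1,\qquad y_0+x_2\overline\phi\equiv(x_0+x_2)r_0.$$
The first two congruences give $x_2(r_2-r_1)\equiv x_1r_1$. Since $x_2$ is generic over $Y'$, we get $r_2-r_1\in J$, and so $x_1r_1\equiv0$. Since $x_1$ is generic over $Y$, it follows that $r_1\in J$, whence $x_2\overline\phi\equiv0$. The third congruence now gives $x_2r_0\in Y'+Z$. Thus $r_0\in J$ and $y_0\equiv0$, as claimed.

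The image of $\overline\phi$ therefore lies in $(M+Z)/Z$, and has dimension less than $\kappa$. On the other hand, the definition of obstruction allows us to choose integers $n_0<n_1<\cdots$ and elements $d_i\in D\cap\Omega_{U_{n_i}}$ with $d_i\phi\notin\Omega_{U_{n_{i+1}}}$. For $b\in\F^\omega$, property (L) gives $x_b\in\overline D$ with $x_b-\sum_{j<i}b_jd_j\in\Omega_{U_{n_i}}$ for all $i$. The coset $x_b\overline\phi$ consists of the elements $y$ such that
$$y-\sum_{j<i}b_j\,d_j\phi\in\Omega_{U_{n_i}}\qquad\textrm{for all } i,$$
so it depends linearly on $b$. If $b_k$ is the first non-zero coordinate of $b$, the case $i=k+1$ shows that $y\notin Z$. Hence $\F^\omega$ embeds in the image of $\overline\phi$. This is impossible, since $\dim\F^\omega=\kappa$.\qed

We can now prove Theorem \ref{rigid}.

\bigskip

\pf There are at most $\kappa^\mu=\kappa$ obstructions. If there are none, take $M=M^0$. Otherwise list them as $(U^\alpha,D^\alpha,\phi^\alpha)$, $\alpha<\kappa$, in such a way that each occurs $\kappa$ times. Starting from $M^0$, we construct an increasing chain of normed submodules $M^\alpha$ of dimension at most $\mu+|\alpha|$. For some of the indices $\beta$ we also choose an element $y^\beta\in\Omega$, and we maintain the condition
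\begin{equation}\label{omit}
y^\beta\notin M^\alpha+\Omega^+_{U^\beta}\qquad\textrm{for } \beta<\alpha.
\end{equation}

At limit ordinals take unions. If $D^\alpha\not\leq M^\alpha$, put $M^{\alpha+1}=M^\alpha$ and leave $y^\alpha$ undefined. If $D^\alpha\leq M^\alpha$, let $Y$ be spanned by $M^\alpha$ and the elements $y^\beta$ already chosen, so that $\dim Y<\kappa$. Let $x^\alpha$ be the element given by Lemma \ref{kill} for the $\alpha$-th obstruction, the submodule $M^\alpha$ and this $Y$. Put $M^{\alpha+1}=M^\alpha+x^\alpha R$, and let $y^\alpha$ represent $x^\alpha\overline{\phi^\alpha}$. By Lemma \ref{adjoin}, the module $M^{\alpha+1}$ is normed and (\ref{omit}) persists for $\beta<\alpha$. For $\beta=\alpha$ it holds by the choice of $x^\alpha$.

The union $M$ of this chain is normed, contains $V$, and satisfies $V\cap M_W=W$. Suppose that $\psi$ and $U$ violate the conclusion of the theorem. Since $M\cap\Omega_U^+=M_U$, we have $M_{U_n}(\psi-r)\not\leq\Omega_U^+$ for all $n$ and $r$. Fix a basis of $R$, and let $R'$ be the span of a finite part of it. For a given $n$, the sets
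$$\{r\in R'\mid m(\psi-r)\in\Omega_U^+\},\qquad m\in M_{U_n},$$
are empty or affine subspaces of $R'$, and their intersection is empty. So finitely many vectors $m$ already give an empty intersection. Let $D$ be spanned by $M^0$ and by these vectors, as $n$ and $R'$ vary. Then $\dim D\leq\mu$, and $(U,D,\psi|_D)$ is an obstruction.

The cofinality of $\kappa$ exceeds $\mu$, so this obstruction occurs in the list at an index $\alpha$ with $D\leq M^\alpha$. As $\psi$ leaves each $M_{U_n}$ invariant, the definition of $\overline{\phi^\alpha}$ gives $x^\alpha\psi\in y^\alpha+\Omega_U^+$. Thus $y^\alpha\in M+\Omega_U^+$, contrary to (\ref{omit}).\qed

We are now in a position to prove Theorem B.

\bigskip

\pf That (i) implies (ii) follows from the unipotency of $H(\m)$ and Proposition \ref{necessary}, by restricting scalars to $\F$.

Assume (ii), so that $G\leq D(\s)$ for a series $\s$ in a space $V$, which we may take to be non-zero. If $G$ is countable, put $\mu=\aleph_0$, replace $V$ by a non-zero faithful submodule of countable dimension, and intersect the members of $\s$ with it. In general, choose an infinite cardinal $\mu$ bounding $|\F|$, $|G|$ and $\dim V$, and extend scalars to a field of cardinality $2^\mu$, which we again call $\F$. Both operations preserve (ii), and in both cases (\ref{cardinal}) holds.

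Let $A$ be the algebra spanned by the elements $g-1$, and let $R=\F1+A$. By Lemma \ref{algebra}, $A$ is locally nilpotent. Let $M$ be the $R$-module given by Theorem \ref{rigid}. The sets $\{m\in M\mid\|m\|\in\Sigma\}$, where $\Sigma$ runs over the non-empty initial segments of $\s$, form a series $\m$ in $M$, and
$$S(\m)=\{h\in\GL(M)\mid\|m(h-1)\|<\|m\|\ \textrm{ for all } m\neq0\}.$$
By Lemma \ref{drop} and (\ref{shape}), for each $g\in G$ and each non-zero $W\in\s$ there is $W'<W$ with $M_W(g-1)\leq M_{W'}$. Hence $\|ma\|<\|m\|$ for all $m\neq0$ and $a\in A$. Since $V\leq M$, the group $G$ acts faithfully, and we regard it as a subgroup of $S(\m)$. It remains to show that its normal closure is locally nilpotent.

Let $X$ be a finite set of endomorphisms of the form $g^h-1$, with $g\in G$ and $h\in S(\m)$. It is enough to prove that $MX^n=0$ for some $n$, since the corresponding elements $g^h$ then stabilize a finite series and generate a nilpotent group. Every $M_W$ is $S(\m)$-invariant. So for each non-zero $W\in\s$ there is $W'<W$ with $M_WX\leq M_{W'}$.

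Let $W_n$ be the smallest member of $\s$ such that $MX^n\leq M_{W_n}$, namely the union of the $\|m\|$ for $m\in MX^n$. If no $W_n$ is zero, the previous remark shows that $W_0>W_1>\cdots$. Put $U=\bigcap_nW_n$. By Theorem \ref{rigid} there is an $n$ such that each $x\in X$ acts on the non-zero $R$-module $M_{W_n}/M_U$ as some element $\lambda_x+a_x$, with $\lambda_x\in\F$ and $a_x\in A$. Both $x$ and $a_x$ strictly lower $\|m\|$ for $m\in M_{W_n}\setminus M_U$, so $\lambda_x=0$. The finitely many $a_x$ generate a nilpotent algebra. Hence, for some $k$,
$$MX^{n+k}\leq M_{W_n}X^k\leq M_U.$$
This says that $W_{n+k}\leq U$, a contradiction. Therefore $G\leq H(\m)$.\qed

For Theorem C we need one more lemma. Note that a group $N$ is $p$-hypoabelian exactly when the transfinite series obtained by iterating $K\mapsto K'K^p$ reaches $1$. Equivalently, no non-trivial subgroup $K\leq N$ satisfies $K=K'K^p$. The class is therefore closed under subgroups, extensions and cartesian products.

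\begin{lemma}\label{regular}
If $\F$ has characteristic $p$ and $N$ is $p$-hypoabelian, then $N$ stabilizes a descending series in its regular module $\F N$.
\end{lemma}

\pf Let $I$ be the augmentation ideal of $\F N$, and call a module $J$ \emph{perfect} if $JI=J$. It is enough to show that $\F N$ has no non-zero perfect submodule, for then the transfinite series defined by $V_0=\F N$ and $V_{\alpha+1}=V_\alpha I$ reaches $0$. Let $(K_\alpha)$ be a descending normal series of $N$ with elementary abelian $p$-factors. We prove by induction that $\F[N/K_\alpha]$ has no non-zero perfect submodule.

This is clear for $\alpha=0$. If $\alpha$ is a limit ordinal, a non-zero element of $\F[N/K_\alpha]$ has finite support, and so has non-zero image in some $\F[N/K_\beta]$ with $\beta<\alpha$. The assertion follows, since images of perfect modules are perfect.

For the step from $\alpha$ to $\alpha+1$ we may assume that $K_{\alpha+1}=1$. Then $K=K_\alpha$ is elementary abelian, so $\F K$ is a truncated polynomial ring, and the powers of its augmentation ideal $I_K$ have intersection $0$. The submodules $I_K^j\F N$ also have intersection $0$. Their successive quotients are induced from trivial $K$-modules, so they are direct sums of copies of $\F[N/K]$. Thus every non-zero submodule of $\F N$ has a non-zero homomorphism into $\F[N/K]$, and cannot be perfect.\qed

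We now prove Theorem C.

\bigskip

\pf Let $G=\bigcup_kN_k$ be as in the statement, let $\F$ have characteristic $p$, and put $V=\F G$. We construct descending series of submodules $\s_0\subseteq\s_1\subseteq\cdots$ such that each factor of $\s_k$ is a direct sum of copies of $\F[G/N_k]$.

Start with $\s_0=\{0,V\}$. Given $\s_k$, apply Lemma \ref{regular} to $N_{k+1}/N_k$ and induce the resulting series to $G/N_k$. Induction is exact and commutes with intersections of submodules. We therefore obtain a descending series in $\F[G/N_k]$ whose factors are direct sums of copies of $\F[G/N_{k+1}]$. Taking direct sums term by term, we get such a series in each factor of $\s_k$. The preimages of their terms form $\s_{k+1}$.

Let $\s$ be a maximal chain of submodules containing all the $\s_k$. By maximality it is a series. Since $N_k$ stabilizes $\s_k$, we have $G\leq D(\s)$. The group $G$ is locally nilpotent, and $p$-elements are unipotent in characteristic $p$. So Theorem B gives the required embedding.

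Conversely let $G\leq H(\s)$ in characteristic $p$, and suppose that $G$ is generated by the $G$-conjugates of $x_1,x_2,\dots$. Being unipotent and locally nilpotent, $G$ is a locally finite $p$-group. By Proposition \ref{necessary} there are descending subseries $\{0,V\}=\s_0\subseteq\s_1\subseteq\cdots$ of $\s$ with $x_k\in S(\s_k)$. The subgroups $N_k=G\cap S(\s_k)$ are normal in $G$, their union is $G$, and $N_0=1$. Since $N_k$ is the kernel of the action of $G$ on the factors of $\s_k$, the quotient $N_{k+1}/N_k$ embeds in the cartesian product of the groups induced by $N_{k+1}$ on these factors. Each of these groups stabilizes a descending series, so it is $p$-hypoabelian by Lemma \ref{kernels}. Hence $N_{k+1}/N_k$ is $p$-hypoabelian.\qed

{\bf Example 1} {\it The radical $H(\s)$ need not be a Baer group.}

\medskip

Let $G$ be the union of the iterated wreath products $C_p\wr\dots\wr C_p$, acting as finitary automorphisms on the rooted $p$-ary tree. It is a locally finite $p$-group, and the level stabilizers show that it is $p$-hypoabelian. So it lies in some $H(\s)$. We have $G=G\wr\langle t\rangle$ with $t$ of order $p$. Suppose that a subgroup $H$ contains $t$ and $K\times\dots\times K$, where $K\leq G$. Then $t^H$ contains the elements $(k^{-1},k,1,\dots,1)$ and their commutators with $K\times1\times\dots\times1$. Hence $t^H$ contains $K'\times\dots\times K'$. As $G$ is not soluble, the series of successive normal closures of $\langle t\rangle$ does not reach $\langle t\rangle$ in finitely many steps. Thus $\langle t\rangle$ is not subnormal.

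\bigskip

{\bf Example 2} {\it The locally dihedral $2$-group lies in no $H(\s)$.}

\medskip

This group has elements of order $2$, so the field would have characteristic $2$. The group is the normal closure of one involution. By Theorem C it would coincide with one of the $N_k$, and so be $2$-hypoabelian. But it contains a quasicyclic subgroup.

\bigskip

{\bf Example 3} {\it Over every field there is a stability group which is an Engel group but is not locally nilpotent.}

\medskip

Golod \cite{Go} constructed a positively graded, non-nilpotent $\F$-algebra $A$ on three generators $a_1,a_2,a_3$, in which any two elements generate a nilpotent subalgebra. Apply Theorem \ref{rigid} with $\mu=\aleph_0$, $V=R=\F1\oplus A$, and the series $R>A>A^2>\dots>0$. The spaces $M_{A^n}$ (where $A^0=R$), together with $0$, form a descending series $\m$. As in the proof of Theorem B, for each $g\in S(\m)$ the map $g-1$ agrees on some $M_{A^n}$ with an element of $A$. So, for $g,h\in S(\m)$, all sufficiently long products of $g-1$ and $h-1$ vanish, and $\langle g,h\rangle$ is nilpotent. However $S(\m)$ contains the unipotent group $\langle1+a_1,1+a_2,1+a_3\rangle$, which is not nilpotent by Lemma \ref{algebra}. In particular a left Engel element of a stability group need not belong to the Hirsch-Plotkin radical.

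\section{Fitting groups}

In this section we prove Theorem D. The groups are assembled from the McLain groups \cite{McL} of a suitable ordered set.

Let $\Lambda$ be an ultrapower of the ordered set $\mathbb Q$, with respect to a non-principal ultrafilter on $\omega$. It is a dense linear order without endpoints, of cardinality $2^{\aleph_0}$. By an \emph{interval} we mean a set $[\alpha,\beta]$ with $\alpha<\beta$ in $\Lambda$. Since $\Lambda$ is $\aleph_1$-saturated, it has the following property.
\begin{itemize}
\item[(N)] If $\sigma_0\supseteq\sigma_1\supseteq\cdots$ are intervals, then some interval is contained in all the $\sigma_n$.
\end{itemize}

Let $k$ be $\mathbb Z$ or $\mathbb Z/p\mathbb Z$, and let $Q$ be the free $k$-module with basis $(q_\alpha)_{\alpha\in\Lambda}$. For $\sigma=[\alpha,\beta]$, let $e_\sigma$ send $q_\alpha$ to $q_\beta$ and the other basis vectors to $0$. Put $t_\sigma=1+e_\sigma$. The McLain group $\Gamma$ is generated by the $t_\sigma$. It is torsion-free or a $p$-group, according to the choice of $k$. For $\alpha<\beta<\gamma$ we have
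\begin{equation}\label{mclain}
[\,t_{[\alpha,\beta]},t_{[\beta,\gamma]}\,]=t_{[\alpha,\gamma]}.
\end{equation}
The elements $e_\rho$ with $\rho\supseteq\sigma$ span an ideal of square zero in the ring generated by $\Gamma$. So the normal closure $N_\sigma$ of $t_\sigma$ in $\Gamma$ is abelian, and $[Q,N_\sigma,N_\sigma]=0$.

The main point is that two commuting copies of $\Gamma$ cannot interact inside $D(\s)$.

\begin{lemma}\label{commuting}
Let $\s$ be a series in a vector space $V$ over any field $\F$, and let $\Gamma_1,\Gamma_2$ be commuting subgroups of $D(\s)$, both isomorphic to $\Gamma$. Then $(g_1-1)(g_2-1)=0$ in $\mathrm{End}(V)$ for all $g_1\in\Gamma_1$ and $g_2\in\Gamma_2$.
\end{lemma}

\pf Let $I(\sigma)$ be the two-sided ideal of the group algebra $\F\Gamma$ generated by $t_\sigma-1$. The sum of these ideals is the augmentation ideal. By (\ref{mclain}),
\begin{equation}\label{nested}
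\sigma'\subseteq\sigma\quad\Longrightarrow\quad I(\sigma)\leq I(\sigma').
\end{equation}
Moreover $[x,y]-1=x^{-1}y^{-1}\big((x-1)(y-1)-(y-1)(x-1)\big)$. So, if $\sigma$ is cut at an interior point into $\sigma'$ and $\sigma''$, then
\begin{equation}\label{split}
I(\sigma)\leq I(\sigma')I(\sigma'')+I(\sigma'')I(\sigma').
\end{equation}
Write $I_i(\sigma)$ for the corresponding ideal of $\F\Gamma_i$.

Call $(v,a,b,\sigma,\tau)$ a \emph{configuration} if $v\in V$, $a\in I_1(\sigma)$, $b\in I_2(\tau)$ and $vab\neq0$. If the lemma is false, a configuration exists. We claim that each configuration gives rise to another one $(v',a',b',\sigma',\tau')$, with $\sigma'\subseteq\sigma$ and $\tau'\subseteq\tau$, together with a vector $u$ and an element $c\in\{a',b'\}$, such that
\begin{equation}\label{step}
|vab|\leq|uc|\qquad\textrm{and}\qquad|u|\leq|v'a'b'|.
\end{equation}

By (\ref{split}), the vector $vab$ is a finite sum of vectors $va_1a_2b_1b_2$. Here each $a_i$ lies in the ideal $I_1$ of some subinterval of $\sigma$, and each $b_i$ lies in the ideal $I_2$ of some subinterval of $\tau$. Choose a summand whose level is at least $|vab|$, and put $w=va_1b_1$. The $a_i$ commute with the $b_j$, so this summand equals both $wa_2b_2$ and $wb_2a_2$. In particular $wa_2$ and $wb_2$ are non-zero. We compare their levels.
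\begin{itemize}
\item If $|wa_2|\leq|wb_2|$, take $v'=vb_1$, $a'=a_1$, $b'=b_2$, $u=wa_2$ and $c=b_2$. Then $v'a'b'=wb_2$.
\item If $|wb_2|<|wa_2|$, take $v'=va_1$, $a'=a_2$, $b'=b_1$, $u=wb_2$ and $c=a_2$. Then $v'a'b'=wa_2$.
\end{itemize}
Let $\sigma'$ and $\tau'$ be the subintervals attached to $a'$ and $b'$. In both cases (\ref{step}) holds, and the claim is proved.

Iterating, we obtain decreasing sequences of intervals $(\sigma_n)$ and $(\tau_n)$, non-zero vectors $u_n$, and elements $c_n\in I_1(\sigma_n)\cup I_2(\tau_n)$, such that
\begin{equation}\label{climb}
|u_n|\leq|u_{n+1}c_{n+1}|\qquad\textrm{for all } n\geq1.
\end{equation}
By (N) there is an interval $\sigma_\infty$ contained in every $\sigma_n$, and an interval $\tau_\infty$ contained in every $\tau_n$. By (\ref{nested}), all the $c_n$ lie in $I_1(\sigma_\infty)\cup I_2(\tau_\infty)$.

Let $W=\bigcup_n|u_n|$, a non-zero member of $\s$. By Lemma \ref{drop} there is $W'<W$ in $\s$ such that both $t_{\sigma_\infty}\in\Gamma_1$ and $t_{\tau_\infty}\in\Gamma_2$ act trivially on $W/W'$. Since $W$ and $W'$ are invariant under $\Gamma_1$ and $\Gamma_2$, we get $Wc_n\leq W'$ for all $n$. But then (\ref{climb}) gives $|u_n|\leq W'$ for all $n$, so $W\leq W'$. This contradiction proves the lemma.\qed

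Let $\Gamma_1,\Gamma_2,\Gamma_3$ be copies of $\Gamma$, acting on the three factors of $E=Q\otimes_kQ\otimes_kQ$, and put
$$G=E\rtimes(\Gamma_1\times\Gamma_2\times\Gamma_3).$$
This group has cardinality $2^{\aleph_0}$. It is torsion-free if $k=\mathbb Z$ and a $p$-group if $k=\mathbb Z/p\mathbb Z$. In view of Proposition \ref{necessary}, Theorem D is a consequence of the following statement.

\begin{thm}
The group $G$ is a Fitting group, and it cannot be embedded in $D(\s)$ for any series $\s$ in a vector space over any field.
\end{thm}

\pf If $N$ is the copy of some $N_\sigma$ in one of the $\Gamma_i$, then $EN$ is a normal subgroup of $G$, nilpotent of class at most $2$. These subgroups generate $G$, so $G$ is a Fitting group by Fitting's theorem.

Suppose that $G\leq D(\s)$, where $\s$ is a series in $V$. Fix $\lambda\in\Lambda$ and put $m=q_\lambda\otimes q_\lambda\otimes q_\lambda$. Let $E_1$ be the subgroup of $E$ generated by the tensors $q_\alpha\otimes q_\beta\otimes q_\gamma$ with $\alpha,\beta,\gamma>\lambda$. For $\alpha'<\alpha$, $\beta'<\beta$ and $\gamma'<\gamma$ we have
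$$q_\alpha\otimes q_\beta\otimes q_\gamma=[\,q_{\alpha'}\otimes q_{\beta'}\otimes q_{\gamma'},\ t_{[\alpha',\alpha]},\ t_{[\beta',\beta]},\ t_{[\gamma',\gamma]}\,],$$
where the last three entries are taken in $\Gamma_1,\Gamma_2,\Gamma_3$ respectively. Hence $E_1$ is a non-trivial subgroup of $m^G$ and, since $\Lambda$ is dense,
\begin{equation}\label{perfect}
E_1=[E_1,\Gamma_1,\Gamma_2,\Gamma_3].
\end{equation}

The element $m$ stabilizes a descending subseries $(V_\xi)$ of $\s$, and therefore so does $m^G$. Let $(C_\xi)$ be the series of $m^G$ given by Lemma \ref{kernels}. Each $C_\xi/C_{\xi+1}$ embeds, as a $G$-module, in $\Hom(V,V_\xi/V_{\xi+1})$. For $f$ in this module and $g\in G$,
$$[f,g]=g^{-1}fg-f=(g^{-1}-1)fg+f(g-1).$$
So, if $g_i\in\Gamma_i$, the commutator $[f,g_1,g_2,g_3]$ is a sum of eight terms $xfy$. In each term, and for each $i$, either $x$ has the factor $g_i^{-1}-1$ or $y$ has the factor $g_i-1$. Two of the three indices fall on the same side. As the groups $\Gamma_i$ commute with one another, that side is zero by Lemma \ref{commuting}. Thus
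$$[C_\xi,\Gamma_1,\Gamma_2,\Gamma_3]\leq C_{\xi+1}\qquad\textrm{for all } \xi.$$
By (\ref{perfect}) and transfinite induction, $E_1$ is contained in every $C_\xi$. The last of these subgroups is trivial, which is a contradiction.\qed

Every countable subgroup of $G$ can be embedded in some $H(\s)$, by \cite[Theorem B]{CP}, and $G$ itself is a unipotent subgroup of a stability group, by \cite[Theorem 4.4]{CP}. So the class described in Theorem B is not determined by its countable members, and the condition on descending subseries cannot be omitted from that theorem, even for Fitting groups.

\end{document}
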